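# Clique counts in $W$-random graphs by deleting one vertex

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the limit theorem of Hladký, Pelekis and Šileikis for the number of $r$-cliques in a $W$-random graph. In the main case the limit is a normal variable plus an independent, possibly infinite, weighted sum of centred chi-square variables. We obtain the whole limit law from one first-order Taylor expansion, which measures the effect of deleting a vertex. This case needs no moment combinatorics, no central limit theorem and no truncation of the spectrum.

## 1. The theorem

Let $W:[0,1]^2\to[0,1]$ be a graphon, that is, a symmetric measurable function. Take independent uniform variables in $[0,1]$: one variable $U_j$ for each $j\in[n]$, and one variable $U_{jk}=U_{kj}$ for each pair. The random graph $\mathbb G(n,W)$ contains the edge $jk$ when $U_{jk}<W(U_j,U_k)$. For a multigraph $F$, write $t(F,W)=\mathbb E\prod_{jk\in E(F)}W(U_j,U_k)$.

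Fix $r\ge2$. For an $r$-set $R\subseteq[n]$, let $I_R$ indicate that $R$ is a clique, and let $X_n=\sum_R I_R$. With $I=I_{[r]}$, define
$$
t=\mathbb E I,\qquad \tau(U_1)=\mathbb E[I\mid U_1],\qquad V(U_1,U_2)=\mathbb E[I\mid U_1,U_2].
$$
In the notation of [5], these are $t(K_r,W)$, $t_x(K_r^\bullet,W)$ and $V_W^{(r)}$.

The graphon is *$K_r$-regular* if $\tau=t$ almost everywhere. Since $\int V(x,y)\,dy=\tau(x)$, the constant function is then an eigenfunction of the kernel $V$, with eigenvalue $t$. If also $t>0$, let $\Lambda$ be the multiset of nonzero eigenvalues of $V$ with one copy of $t$ removed.

Let $K_r\ominus_dK_r$ be the simple graph formed by two $r$-cliques sharing $d$ vertices. Let $K_r\oplus_2K_r$ be $K_r\ominus_2K_r$ with the shared edge doubled. Put
$$
\hat\sigma^2=\frac{t(K_r\ominus_1K_r,W)-t^2}{((r-1)!)^2},\qquad
\sigma^2=\frac{t(K_r\ominus_2K_r,W)-t(K_r\oplus_2K_r,W)}{2((r-2)!)^2}.
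$$
Below, $Z$ and $(Z_\lambda)_{\lambda\in\Lambda}$ are independent standard normal variables.

**Theorem** ([5, Theorems 1.1 and 1.2]).

**(a)** *If $t=0$, then $X_n=0$ almost surely. If $W=1$ almost everywhere, then $X_n=\binom nr$ almost surely.*

**(b)** *If $W$ is not $K_r$-regular, then $\hat\sigma>0$ and*
$$
\frac{X_n-\binom nr t}{n^{r-1/2}}\xrightarrow{d}\hat\sigma Z .
$$

**(c)** *If $W$ is $K_r$-regular and neither case of (a) holds, then*
$$
\frac{X_n-\binom nr t}{n^{r-1}}\xrightarrow{d}L:=\sigma Z+\frac1{2(r-2)!}\sum_{\lambda\in\Lambda}\lambda\,(Z_\lambda^2-1).
$$
*The series converges almost surely and in $L^2$, and $\operatorname{Var}L>0$.*

## 2. Earlier proofs and what is new

The difficulty lies in (c), for which two routes are known.

**Moments.** Hladký, Pelekis and Šileikis [5] classify the overlap patterns of $m$ cliques for every $m$. They count the dominant patterns, which are unions of loose cycles, and resum the result into a moment generating function. They prove (b) by a dependency-graph bound from Stein's method. Part (b) also follows from work of Féray, Méliot and Nikeghbali [3].

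**Generalized $U$-statistics.** Bhattacharya, Chatterjee and Janson [2] give the most streamlined proof I know of, and treat every fixed subgraph. The convergence itself is imported from the limit theory of Janson and Nowicki [8]; see also [7, §11.3] and the later developments [9, 10]. That theory combines an orthogonal decomposition indexed by graphs, a joint normal limit theorem, and approximation by finite expansions.

The second route can be specialized to cliques. After projecting $X_n$ onto a sum over pairs, one still has to do the following.

1. Split off the edge noise, prove a central limit theorem for it, and show that it is asymptotically independent of the rest.
2. Truncate the spectrum of the remaining degenerate $U$-statistic and apply the multivariate central limit theorem.
3. Remove the truncation by an interchange of limits.

The last two steps form the classical proof in [11, §5.5.2].

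**What is new.** We keep the initial projection, which is Hoeffding's idea [6], and replace all three steps by one calculation. Deleting a vertex gives an approximate integration-by-parts formula. We apply it to a *corrected* edge variable, defined in (5), for which the unwanted term cancels exactly. What remains is the differential equation of the limiting characteristic function. The normal part, all the chi-square parts and their independence come from this one equation. The calculation also gives an error bound that is uniform in $W$ (Section 5).

Proving convergence through a differential equation for the characteristic function is the Stein–Tikhomirov method [12, 13]. Arras, Mijoule, Poly and Swan [1] applied it to finite chi-square sums using Malliavin calculus. See also Götze and Tikhomirov [4] for related work on quadratic forms. To my knowledge, the corrected edge variable and the resulting proof of (c) are new.

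We use only the following standard results:

- the spectral theorem for symmetric square-integrable kernels;
- Lévy's continuity theorem and Slutsky's lemma;
- almost sure and $L^2$ convergence of a series of independent centred variables with summable variances;
- for (b) alone, the central limit theorem for i.i.d. variables.

## 3. Projection, and parts (a) and (b)

Part (a) is immediate, since every $I_R$ is almost surely $0$, or almost surely $1$.

For $B\subseteq[n]$, let $\mathcal F_B$ be generated by the $U_j$ and $U_{jk}$ with $j,k\in B$. Let $J$ and $J'$ be bounded and measurable with respect to $\mathcal F_B$ and $\mathcal F_C$ respectively. Independence gives
$$
\mathbb E[J\mid\mathcal F_C]=\mathbb E[J\mid\mathcal F_{B\cap C}],\qquad
\mathbb E[JJ']=\mathbb E\big[\mathbb E[J\mid\mathcal F_{B\cap C}]\,\mathbb E[J'\mid\mathcal F_{B\cap C}]\big].\tag{1}
$$
For $B\subseteq R$, put $\xi_B=\mathbb E[I_R\mid\mathcal F_B]-t$. This does not depend on the choice of the $r$-set $R\supseteq B$.

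**Lemma.** *Let $d=1$, or let $d=2$ and $W$ be $K_r$-regular. Then*
$$
\mathbb E\Big(X_n-\binom nrt-\binom{n-d}{r-d}\sum_{|B|=d}\xi_B\Big)^2=O(n^{2r-d-1}),
$$
*with a constant depending only on $r$.*

*Proof.* The variable being squared is $\sum_RJ_R$, where
$$
J_R=I_R-t-\sum_{B\subseteq R,\ |B|=d}\xi_B .
$$
By hypothesis, $\xi_C=0$ whenever $|C|<d$. So for $C\subseteq R$ with $|C|\le d$, (1) gives
$$
\mathbb E[J_R\mid\mathcal F_C]=\xi_C-\sum_{B\subseteq R,\ |B|=d}\xi_{B\cap C}=0 .
$$
By (1) again, $\mathbb E[J_RJ_{R'}]=0$ unless $|R\cap R'|>d$. There are $O(n^{2r-d-1})$ such pairs, and $|J_R|\le1+\binom rd$. ∎

**Proof of (b).** Take $d=1$. The variables $\xi_{\{j\}}=\tau(U_j)-t$ are i.i.d. and centred. By (1), their variance is $t(K_r\ominus_1K_r,W)-t^2$, and it is positive because $\tau$ is not constant. The error in the Lemma has $L^2$ norm $O(n^{r-1})$, and $\binom{n-1}{r-1}\sim n^{r-1}/(r-1)!$. The central limit theorem gives (b). ∎

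## 4. Proof of (c)

### Setting up

Write $\xi_{jk}=\xi_{\{j,k\}}$. This is a fixed function of $(U_j,U_k,U_{jk})$, symmetric in its first two arguments. It is centred, and $|\xi_{jk}|\le1$. By the spectral theorem,
$$
\mathbb E[\xi_{12}\mid U_1,U_2]=V(U_1,U_2)-t=\sum_{\lambda}\lambda\,e_\lambda(U_1)e_\lambda(U_2)\quad\text{in }L^2.\tag{2}
$$
Here and below $\lambda$ runs over $\Lambda$. The eigenfunctions $e_\lambda$ are real, orthonormal and orthogonal to the constants.

By (1), $\mathbb E\xi_{12}^2=t(K_r\ominus_2K_r,W)-t^2$. By Fubini's theorem, $\sum\lambda^2=\iint V^2-t^2=t(K_r\oplus_2K_r,W)-t^2$. Hence
$$
v:=\mathbb E\xi_{12}^2-\sum_\lambda\lambda^2=2((r-2)!)^2\sigma^2 ,
$$
and $v\ge0$ by (2) and Jensen's inequality. By the Lemma with $d=2$, it suffices to prove
$$
S:=\frac1{n-2}\sum_{j<k}\xi_{jk}\ \xrightarrow{d}\ Y:=\sqrt{v/2}\;Z+\frac12\sum_\lambda\lambda(Z_\lambda^2-1)=(r-2)!\,L.\tag{3}
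$$
The series converges almost surely and in $L^2$ because $\sum\lambda^2\le1$. Also $\operatorname{Var}Y=\frac12\mathbb E\xi_{12}^2$. This is positive, because $\xi_{12}=-t\ne0$ whenever $12$ is not an edge, which has positive probability.

Let $\varphi_n(s)=\mathbb Ee^{isS}$ for real $s$. We will show that
$$
\varphi_n'(s)=-\tfrac12\,s\,c(s)\,\varphi_n(s)+O(n^{-1/2}),\qquad\text{where}\quad c(s)=v+\sum_\lambda\frac{\lambda^2}{1-is\lambda}.\tag{4}
$$
All implied constants in this section depend only on an upper bound for $|s|$.

### Step 1. The corrected edge variable

Fix $s$ and define
$$
g_{jk}=\sum_\lambda\frac{\lambda^2}{1-is\lambda}\,e_\lambda(U_j)e_\lambda(U_k),\qquad \eta_{jk}=\xi_{jk}+is\,g_{jk}.\tag{5}
$$
These variables are bounded. Indeed, Bessel's inequality gives $\sum\lambda^2e_\lambda(x)^2\le\int(V(x,y)-t)^2\,dy\le1$ for almost every $x$. Since $|1-is\lambda|\ge1$, the Cauchy–Schwarz inequality gives $|g_{jk}|\le1$ almost surely.

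From (2) and the identity $\lambda+\frac{is\lambda^2}{1-is\lambda}=\frac{\lambda}{1-is\lambda}$, we get
$$
\mathbb E[\eta_{12}\mid U_1,U_2]=\sum_\lambda\frac{\lambda}{1-is\lambda}\,e_\lambda(U_1)e_\lambda(U_2).\tag{6}
$$
Consequently,
$$
\mathbb E[\eta_{12}\mid U_2]=0,\qquad
\mathbb E[\eta_{12}\xi_{13}\mid U_2,U_3]=g_{23},\qquad
\mathbb E[\eta_{12}\xi_{12}]=c(s).\tag{7}
$$
The first identity holds because each $e_\lambda$ has mean zero. For the second, $\eta_{12}$ and $\xi_{13}$ are independent given $U_1,U_2,U_3$, so we multiply their conditional means (6) and (2) and integrate over $U_1$. For the third, (2) and (5) give
$$
\mathbb E[\eta_{12}\xi_{12}]=v+\sum_\lambda\lambda^2+is\sum_\lambda\frac{\lambda^3}{1-is\lambda}=c(s).
$$

### Step 2. Deleting vertex 1

Let $\mathcal F=\mathcal F_{\{2,\dots,n\}}$, and put
$$
D=\frac1{n-2}\sum_{j\ge2}\xi_{1j},\qquad G=\sum_{j\ge2}\eta_{1j},\qquad M=\mathbb E[GD\mid\mathcal F].
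$$
Then $S-D$ is $\mathcal F$-measurable, and $\mathbb E[G\mid\mathcal F]=0$ by (7).

Given $U_1$, each of $D$ and $G$ is a sum of independent centred terms. A sum of $m$ independent centred terms bounded by $b$ has fourth absolute moment at most $3m^2b^4$, as one sees by expanding. Therefore
$$
\|D\|_4=O(n^{-1/2}),\qquad\|G\|_4=O(n^{1/2}),\qquad\|M\|_2\le\|G\|_4\|D\|_4=O(1).
$$
Now expand $e^{isD}=1+isD+O(D^2)$ and condition on $\mathcal F$:
$$
\begin{aligned}
\mathbb E[Ge^{isS}]
&=\mathbb E\big[G(1+isD)\,e^{is(S-D)}\big]+O\big(\mathbb E[|G|D^2]\big)\\
&=is\,\mathbb E\big[Me^{is(S-D)}\big]+O(n^{-1/2})\\
&=is\,\mathbb E\big[Me^{isS}\big]+O(n^{-1/2}).
\end{aligned}\tag{8}
$$
The last line uses $\mathbb E|MD|\le\|M\|_2\|D\|_2=O(n^{-1/2})$.

Multiplying out $GD$ and using (7), we find
$$
M=\frac1{n-2}\sum_{\substack{j,k\ge2\\ j\ne k}}g_{jk}+\frac1{n-2}\sum_{j\ge2}\mathbb E[\eta_{1j}\xi_{1j}\mid U_j].
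$$
The first sum has $(n-1)(n-2)$ terms. The second has $n-1$ bounded i.i.d. terms of mean $c(s)$, so its contribution to $M$ is within $O(n^{-1/2})$ of $c(s)$ in $L^2$. Since $S$ is invariant under relabelling the vertices, (8) becomes
$$
(n-1)\,\mathbb E[\eta_{12}e^{isS}]=is\,(n-1)\,\mathbb E[g_{12}e^{isS}]+is\,c(s)\varphi_n(s)+O(n^{-1/2}).
$$
But $\eta_{12}=\xi_{12}+is\,g_{12}$, so the terms containing $g_{12}$ cancel. This is the purpose of the correction in (5). We are left with
$$
(n-1)\,\mathbb E[\xi_{12}e^{isS}]=is\,c(s)\varphi_n(s)+O(n^{-1/2}).
$$
By symmetry again,
$$
\varphi_n'(s)=i\,\mathbb E[Se^{isS}]=\frac{i\,n(n-1)}{2(n-2)}\,\mathbb E[\xi_{12}e^{isS}],
$$
and (4) follows.

### Step 3. Solving the equation

The series defining $c$ converges uniformly, so $c$ is continuous. Put $a(s)=\frac12\int_0^su\,c(u)\,du$. By (4), $(e^{a}\varphi_n)'\to0$ uniformly on bounded intervals. Since $\varphi_n(0)=1$, it follows that $\varphi_n(s)\to e^{-a(s)}$ for every $s$.

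The independent summands of $Y$ have characteristic functions $e^{-vs^2/4}$ and
$$
\mathbb Ee^{is\lambda(Z_\lambda^2-1)/2}=\frac{e^{-is\lambda/2}}{\sqrt{1-is\lambda}}=\exp\Big(-\frac12\int_0^s\frac{u\lambda^2}{1-iu\lambda}\,du\Big).
$$
The last equality is checked by taking logarithmic derivatives. The product of these functions is $e^{-a(s)}$. Lévy's continuity theorem gives (3), which proves (c). ∎

## 5. Two by-products

Neither is needed for the Theorem.

**A uniform error bound.** *There is a constant $C_r$, depending only on $r$, such that for every $W$ as in (c), every $n>r$ and every real $s$,*
$$
\Big|\mathbb E\exp\Big(is\,\frac{X_n-\binom nrt}{n^{r-1}}\Big)-\mathbb Ee^{isL}\Big|\le \frac{C_r\,|s|(1+|s|)^3}{\sqrt n}.
$$

*Proof.* We have $|\eta_{jk}|\le1+|s|$ and $|c(s)|\le1$. Each error in Step 2 contains at most one factor bounding $\eta$ and at most two factors of $s$. So the error $\varepsilon_n(s)$ in (4) is at most $C(1+|s|)^3n^{-1/2}$ in absolute value, with $C$ an absolute constant. Integrating (4) gives
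$$
\varphi_n(s)-e^{-a(s)}=\int_0^se^{a(u)-a(s)}\,\varepsilon_n(u)\,du .
$$
Since $\operatorname{Re}c\ge0$, we have $|e^{a(u)-a(s)}|\le1$ in this integral. This proves the corresponding bound for $S$ and $Y$.

Finally, the $\xi_{jk}$ with $j<k$ are orthogonal by (1), so $\|S\|_2=O(1)$. By the Lemma, $(X_n-\binom nrt)/n^{r-1}$ and $S/(r-2)!$ therefore differ by $O_r(n^{-1/2})$ in $L^2$. Their characteristic functions differ by $O_r(|s|n^{-1/2})$. ∎

**Other subgraphs.** The two convergence arguments use only that $I_R$ is a fixed $[0,1]$-valued function of the variables inside $R$, invariant under relabelling. They therefore apply unchanged when $I_R$ is $1/r!$ times the number of copies, or induced copies, of a fixed $r$-vertex graph on $R$. With $t,\tau,V,\xi$ defined as above, the constants are given by
$$
((r-1)!)^2\hat\sigma^2=\operatorname{Var}\tau(U_1),\qquad 2((r-2)!)^2\sigma^2=\mathbb E\operatorname{Var}(\xi_{12}\mid U_1,U_2).
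$$
This recovers the limit laws of [2]. As shown there, for a general subgraph the limit in (c) can be zero.

## References

1. B. Arras, G. Mijoule, G. Poly and Y. Swan, *A new approach to the Stein–Tikhomirov method: with applications to the second Wiener chaos and Dickman convergence*, arXiv:1605.06819.
2. B. B. Bhattacharya, A. Chatterjee and S. Janson, *Fluctuations of subgraph counts in graphon based random graphs*, Combin. Probab. Comput. 32 (2023), 428–464.
3. V. Féray, P.-L. Méliot and A. Nikeghbali, *Graphons, permutons and the Thoma simplex: three mod-Gaussian moduli spaces*, Proc. London Math. Soc. 121 (2020), 876–926.
4. F. Götze and A. N. Tikhomirov, *Asymptotic distribution of quadratic forms*, Ann. Probab. 27 (1999), 1072–1098.
5. J. Hladký, C. Pelekis and M. Šileikis, *A limit theorem for small cliques in inhomogeneous random graphs*, J. Graph Theory 97 (2021), 578–599; arXiv:1903.10570.
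6. W. Hoeffding, *A class of statistics with asymptotically normal distribution*, Ann. Math. Statist. 19 (1948), 293–325.
7. S. Janson, *Gaussian Hilbert Spaces*, Cambridge University Press, 1997.
8. S. Janson and K. Nowicki, *The asymptotic distributions of generalized U-statistics with applications to random graphs*, Probab. Theory Related Fields 90 (1991), 341–375.
9. G. Kaur and A. Röllin, *Higher-order fluctuations in dense random graph models*, Electron. J. Probab. 26 (2021); arXiv:2006.15805.
10. T. LeMinh, *Uniform inference for U-statistics of exchangeable arrays under degeneracy*, arXiv:2611.11388.
11. R. J. Serfling, *Approximation Theorems of Mathematical Statistics*, Wiley, 1980.
12. C. Stein, *A bound for the error in the normal approximation to the distribution of a sum of dependent random variables*, Proc. Sixth Berkeley Symp. Math. Statist. Probab., Vol. II (1972), 583–602.
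13. A. N. Tikhomirov, *On the convergence rate in the central limit theorem for weakly dependent random variables*, Theory Probab. Appl. 25 (1981), 790–809.
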